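\documentclass[12pt,reqno]{amsart}
\usepackage[lmargin=1.15in,rmargin=1.15in,tmargin=1in,bmargin=1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\mmod}[1]{\,\,(\mathrm{mod}\,\,#1)}
\newcommand{\tops}[2]{\texorpdfstring{#1}{#2}}

\begin{document}

\title[Legendre-signed partition numbers by compactness]{A short proof of the asymptotic formulae for Legendre-signed partition numbers}
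\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_p$ be the Legendre symbol modulo an odd prime $p$, or the Kronecker symbol when $p=2$, and let $\fp(n,\chi_p)$ be the sum of $\chi_p(a_1)\cdots\chi_p(a_k)$ over the partitions $(a_1,\ldots,a_k)$ of $n$. We give one short proof, valid for every prime, of Daniels' asymptotic formulae for $\fp(n,\chi_p)$. The error term $O(n^{-1/5})$ is improved to $O(n^{-1/2})$, and two constants are corrected.

Outside at most four short arcs, the generating function is bounded using only dominated convergence and the compactness of the unit circle. No exponential sum estimates, Farey dissection, modular transformations, or numerical estimates are needed for these formulae.
\end{abstract}

\maketitle

\section{Introduction}

Given $f:\mathbb{N}\to\{0,\pm1\}$, attach the sign $f(a_1)\cdots f(a_k)$ to each partition $n=a_1+\cdots+a_k$. The total of these signs is the \emph{$f$-signed partition number} $\fp(n,f)$, so that
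\[
 \prod_{n=1}^\infty (1-f(n)z^n)^{-1}=1+\sum_{n=1}^\infty \fp(n,f)z^n \qquad (|z|<1).
\]
Daniels \cite{Dan} determined the asymptotic behavior of these numbers when $f=\chi_p$ is the Legendre symbol modulo an odd prime $p$, and when $f=\chi_2$ is the Kronecker symbol, which is $1$ on $\pm1\mmod 8$, is $-1$ on $\pm3\mmod 8$, and vanishes on even integers. Our purpose is to give a simple proof of these formulae.

Put $\kappa=\pi\sqrt{2/3}$. Without signs one has $\log\fp(n,1)\sim\kappa\sqrt n$, by Hardy and Ramanujan \cite{HR}. With signs, the usual scale of growth is instead
\[
 E_p(n):=\exp\Big(\tfrac12\kappa\sqrt{(1-\tfrac1p)n}\,\Big).
\]

\begin{theorem}\label{thm:log}
Let $p\ne5$ be odd. Then $\log\fp(n,\chi_p)\sim\log E_p(n)$ as $n\to\infty$, where $n$ is restricted to even values if $p\equiv1\mmod8$. If $p\equiv1\mmod8$ and $n$ is odd, then $\fp(n,\chi_p)=O(n^{-5/4}E_p(n))$.
\end{theorem}

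This follows from the next two results, which correspond to \cite[Thms.\ 1.3 and 1.5]{Dan}. We abbreviate $L(r,\chi_p)$ and $L'(r,\chi_p)$ to $L_r$ and $L_r'$, and $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:14}
If $p\equiv1\mmod4$ and $p\neq5$, then
\[
 \fp(n,\chi_p)=\fa_p n^{-3/4}E_p(n)\big[1+(-1)^n\fb_p+O(n^{-1/2})\big],
\]
where
\[
 \fa_p=\Big(\frac{p-1}{384p^2}\Big)^{1/4}\exp(\tfrac14\sqrt pL_1),\qquad
 \fb_p=\begin{cases}1&p\equiv1\mmod8,\\ \exp(-\sqrt pL_1)&p\equiv5\mmod8.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:34}
If $p\equiv3\mmod4$, then
\[
 \fp(n,\chi_p)=\fa_p n^{\sqrt pL_1/4\pi-3/4}E_p(n)\big[1+(-1)^n\fb_pn^{-\theta}+O(n^{-1/2})\big],
\]
where
\[
 \fa_p=\Big(\frac{p-1}{384p^2}\Big)^{1/4}\exp\bigg(\frac{\sqrt pL_1}{2\pi}\Big(\gamma+\frac12\log\frac{384}{p(p-1)}-\frac{L_1'}{L_1}\Big)\bigg).
\]
For $p\equiv7\mmod8$ one has $\theta=0$ and $\fb_p=2^{-\sqrt pL_1/\pi}$. For $p\equiv3\mmod8$ one has
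\[
 \theta=\frac{\sqrt pL_1}{\pi}\qquad\text{and}\qquad
 \fb_p=\exp\bigg(\frac{\sqrt pL_1}{\pi}\Big(2\frac{L_1'}{L_1}+\log\frac{p(p-1)}{192}-2\gamma\Big)\bigg).
\]
\end{theorem}

\subsection{The special cases \tops{$p=5$ and $p=2$}{p=5 and p=2}}
The two main terms above come from the points $z=\pm1$. For the remaining two primes, a pair of nonreal roots of unity contributes at least as much; compare \cite[Thms.\ 1.7 and 1.9]{Dan}.

\begin{theorem}\label{thm:5}
One has
\[
 \fp(n,\chi_5)=\fa_5n^{-3/4}E_5(n)\big[1+(-1)^n\fb_5+\fd_5\cos(\tfrac{2\pi}5n-\tfrac\pi{10})+O(n^{-1/2})\big],
\]
where
\[
 \fa_5=\Big(\frac{3+\sqrt5}{4800}\Big)^{1/4},\qquad \fb_5=\frac{3-\sqrt5}2,\qquad \fd_5=\sqrt{2(5-\sqrt5)}.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
With $\fa_2=(11/384)^{1/4}$, one has
\[
 \fp(n,\chi_2)=\fa_2n^{-3/4}\exp\Big(\tfrac12\kappa\sqrt{\tfrac{11}{16}n}\,\Big)\big[\cos(\tfrac{2\pi}8n-\tfrac{3\pi}{16})+O(n^{-1/2})\big].
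\]
\end{theorem}

It is known that $\fp(10j+2,\chi_5)=0$ for every $j\ge0$ \cite{DanV}. As in \cite{Dan}, the formulae exclude such behavior for many other primes.

\begin{corollary}\label{cor}
If $p\neq5$ and $p\not\equiv1\mmod8$, the case $p=2$ included, then $\fp(n,\chi_p)=0$ for only finitely many $n$.
\end{corollary}

\begin{remark}
Apart from the smaller error terms, our statements differ from those in the arXiv text of \cite{Dan} in three places.
\begin{enumerate}
\item In Theorem \ref{thm:34} we have $384/(p(p-1))$ where \cite{Dan} has $384/(p-1)$. The factor $p$ is lost in the last line of \cite[(11.5)]{Dan}; the line before it agrees with our value.
\item In Theorem \ref{thm:5} we have $4800$ where \cite{Dan} has $960$. Our value is the one given by the general expression \cite[(11.2)]{Dan} at $p=5$. For illustration, $\fp(20,\chi_5)=11$, and the two constants give main terms of about $11.8$ and $17.6$.
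\item The formula for $\chi_2$ in \cite{Dan} is printed with no error term, and with an exponentially small summand added to the cosine. Its derivation there carries an error $O(n^{-1/5})$, which absorbs that summand, and in this form it follows from Theorem \ref{thm:2}. In the appendix we show that an error term is necessary, and we recover the small summand as a true secondary term.
\end{enumerate}
\end{remark}

\subsection{Earlier work and the present method}
The main difficulty is to bound the generating function away from its dominant singularities. In \cite{Dan} this is done with the Montgomery--Vaughan bound \cite{MV77} on minor arcs, a uniform approximation on a growing family of major arcs, and numerical estimates involving $L(2,\chi_p)$. The contour there joins arcs of different radii, and $\chi_5$ and $\chi_2$ are treated separately.

Other approaches use a Farey dissection. Daniels \cite{Dan17} has since obtained Rademacher series for $p=5,13,17$ from modular transformations, indicating an extension to $p\equiv1\mmod4$. Estimates on Farey arcs for related nonmodular products are due to Parry \cite{Par}, Chern \cite{Che}, and Bridges, Franke, and Garnowski \cite{BFG}.

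Our observation is that no uniformity over a family of arcs has to be proved. Near each \emph{fixed} point of the unit circle, root of unity or not, dominated convergence gives an estimate which holds along every approach, including tangential ones. Compactness then gives the global bound. This argument, in section \ref{sec:non}, is the main simplification. We also replace the numerical comparisons by one exact inequality, and we integrate over a single circle.

The other ingredients are not new. The quantities $U_k$, $V$, $\lambda$, $\Lambda$ below and their values appear in \cite{Dan}, up to normalization, as does the trivial bound which serves as our majorant. The Mellin transform is used as by Meinardus \cite{Mei} and Daniels, the use of a few arcs in fixed cones goes back to Wright \cite{Wri}, and the finite sum \eqref{eq:phase} has an analogue in \cite{Par,BFG}. We prove all that we need of this material.

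\section{Notation and preliminaries}

We fix a prime $p$, possibly $2$, on which implied constants may depend. Let $\chi=\chi_p$, and let $q$ be its conductor, so that $q=p$ for odd $p$ and $q=8$ for $p=2$. In all cases $\chi^2(n)$ is the indicator of $p\nmid n$. Put $e(x)=e^{2\pi ix}$ and
\[
 \fc=\tfrac{\pi^2}{24}(1-\tfrac1p),\qquad\text{so that}\qquad E_p(n)=e^{2\sqrt{\fc n}}.
\]
The generating function of $\fp(n,\chi)$ is $\Phi=\exp\Psi$, where
\begin{equation}\label{eq:Psi}
 \Psi(z)=\sum_{k=1}^\infty\frac{F_k(z^k)}k,\qquad
 F_k(w)=\sum_{n=1}^\infty\chi^k(n)w^n=\frac1{1-w^q}\sum_{r=1}^q\chi^k(r)w^r.
\end{equation}
The letter $\omega$ always denotes a point of the unit circle. For small $t>0$, the \emph{principal arc} about $\omega$ on the circle $|z|=e^{-t}$ is
\[
 \fP(\omega,t)=\{\omega e^{-t(1+iu)}:-1\le u\le1\}.
\]

We use the following textbook facts; see \cite[Chs.\ 4, 9, 10]{MV} and \cite[Ch.\ 12]{Apo}. Let $\nu=1$ if $p\equiv3\mmod4$, and $\nu=0$ otherwise. Gauss' evaluation states that for every integer $b$,
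\begin{equation}\label{eq:Gauss}
 \sum_{r=1}^q\chi(r)e(br/q)=\chi(b)G,\qquad G=i^\nu\sqrt q.
\end{equation}
One has $L_1>0$, and the functional equation
\[
 L(s,\chi)=\frac{\sqrt q}\pi\Big(\frac{2\pi}q\Big)^s\Gamma(1-s)\sin\big(\tfrac\pi2(s+\nu)\big)L(1-s,\chi)
\]
gives
\begin{equation}\label{eq:L0}
\begin{aligned}
 L_0&=0,&\quad L_0'&=\tfrac12\sqrt qL_1&\quad&(\nu=0),\\
 L_0&=\sqrt pL_1/\pi,& L_0'&=L_0\big(\gamma+\log(2\pi/p)-L_1'/L_1\big)&&(\nu=1).
\end{aligned}
\end{equation}
Dirichlet's formula gives $\sqrt5L(1,\chi_5)=\log\frac{3+\sqrt5}2$ and $\sqrt2L(1,\chi_2)=\log(1+\sqrt2)$. Lastly, for $0<x\le1$ the Hurwitz function $\zeta(s,x)$ is holomorphic apart from a simple pole of residue $1$ at $s=1$, grows at most polynomially in vertical strips, and has $\zeta(0,x)=\frac12-x$.

\subsection*{Structure}
Section \ref{sec:non} bounds $\Phi$ in terms of a function $V$ on the unit circle, and section \ref{sec:V} uses $V$ to locate the dominant points. Sections \ref{sec:arcs} and \ref{sec:int} expand and integrate $\Phi$ near those points, and section \ref{sec:end} deduces the theorems. The appendix is a supplement on which none of them depends.

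\subsection*{A comment on scope}
As in \cite{Dan}, no uniformity in $p$ is claimed, and our compactness argument does not supply numerical values for the implied constants. The minor arc bound for general multiplicative functions \cite[Thm.\ 1.12]{Dan} is neither used nor reproved.

\section{The nonprincipal arcs}\label{sec:non}

Define
\[
 U_k(\omega)=\begin{cases}\frac1q\sum_{r=1}^q\chi^k(r)\omega^{kr}&\omega^{kq}=1,\\0&\text{otherwise},\end{cases}
 \qquad\text{and}\qquad V(\omega)=\sum_{k=1}^\infty\frac{U_k(\omega)}{k^2}.
\]

\begin{lemma}\label{lem:DC}
Fix $\omega$. As $\tau\to0$ in any manner with $t=\Re\tau>0$, one has
\[
 \Psi(\omega e^{-\tau})=V(\omega)/\tau+o(1/t).
\]
\end{lemma}

\begin{proof}
We have
\[
 t\Big(\Psi(\omega e^{-\tau})-\frac{V(\omega)}\tau\Big)=\sum_{k=1}^\infty\frac tk\Big[F_k(\omega^ke^{-k\tau})-\frac{U_k(\omega)}{k\tau}\Big].
\]
By the rational expression for $F_k$ in \eqref{eq:Psi}, each bracket is holomorphic at $\tau=0$. Hence each term tends to $0$. Moreover $|F_k(\omega^ke^{-k\tau})|\le(e^{kt}-1)^{-1}\le1/(kt)$ and $|U_k(\omega)|\le1$, so the $k$th term has modulus at most $2/k^2$. By dominated convergence the sum tends to $0$.
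\end{proof}

Let $H(\omega)=\frac12(|V(\omega)|+\Re V(\omega))$, which equals $\max\{V(\omega),0\}$ when $V(\omega)$ is real. For real $u$ the point $(1+iu)^{-1}$ lies on the circle of center $\frac12$ and radius $\frac12$, whence (cf.\ \cite[Lem.\ 5.2]{Par})
\begin{equation}\label{eq:H}
 \Re\frac{V(\omega)}{1+iu}\le H(\omega).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $B>0$, and let $\Omega$ be a finite subset of the unit circle. Suppose that $V(\omega)\in(0,2B)$ for $\omega\in\Omega$, and that $H(\omega)<B$ for $\omega\notin\Omega$. Then there is a $\delta>0$ such that, for all sufficiently small $t$,
\[
 |\Phi(z)|\le e^{(B-\delta)/t}\qquad\text{whenever $|z|=e^{-t}$ and $z\notin\bigcup_{\omega\in\Omega}\fP(\omega,t)$.}
\]
\end{lemma}

\begin{proof}
If not, there are $t_j\to0$ and points $z_j$ of modulus $e^{-t_j}$, outside the arcs, with $t_j\Re\Psi(z_j)>B-1/j$. After passing to a subsequence, $z_j$ converges to some $\omega$. Write $z_j=\omega e^{-\tau_j}$ with $\tau_j=t_j(1+iu_j)\to0$. By Lemma \ref{lem:DC},
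\[
 \Re\frac{V(\omega)}{1+iu_j}\ge B-o(1).
\]
If $\omega\notin\Omega$, this contradicts \eqref{eq:H}. If $\omega\in\Omega$, then $|u_j|>1$, so the left side is $V(\omega)/(1+u_j^2)<V(\omega)/2<B$. This is again a contradiction.
\end{proof}

\section{The dominant singularities}\label{sec:V}

\begin{lemma}\label{lem:V}
One has $V(\pm1)=\fc$. If $p=5$ then $V(e(\pm\frac15))=\fc$, and if $p=2$ then $V(e(\pm\frac18))=\frac{11}8\fc$. At every other point, $H(\omega)<\fc$.
\end{lemma}

\begin{proof}
Since $V$ vanishes except at roots of unity, we may suppose that $\omega^2$ has finite order $m$. For $k=2j$, summing geometric series gives $U_k(\omega)=\mathbf 1_{m\mid j}-\frac1p\mathbf 1_{m\mid pj}$. The even $k$ therefore contribute to $V(\omega)$ the amount
\begin{equation}\label{eq:even}
 \frac{\pi^2}{24m^2}\Big(1-\frac{(m,p)^2}p\Big)=\begin{cases}\fc/m^2&p\nmid m,\\-p\fc/m^2&p\mid m.\end{cases}
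\end{equation}
For odd $k$, \eqref{eq:Gauss} shows that $U_k(\omega)=0$ unless $\omega^k$ has order exactly $q$, which forces $\omega$ to have order $qh$ with $h$ odd. For all other orders, then, $V(\omega)$ equals \eqref{eq:even}. This is $\fc$ for $\omega=\pm1$ and is at most $\fc/4$ otherwise.

Now let $\omega=e(a/(qh))$ with $h$ odd and $(a,qh)=1$. Then $m=ph$ for odd $p$ and $m=4h$ for $p=2$, so in both cases \eqref{eq:even} is $-\fc/(qh^2)$. The odd $k$ with $\omega^{kq}=1$ are the numbers $hj$ with $j$ odd, and $U_{hj}(\omega)=\chi(aj)G/q$. Thus
\begin{equation}\label{eq:V}
 V(\omega)=\frac{\chi(a)GS-\fc}{qh^2},\qquad\text{where}\qquad S=\sum_{j\ge1\text{ odd}}\frac{\chi(j)}{j^2}.
\end{equation}
For odd $p$, as $\chi$ takes both signs on odd integers,
\begin{equation}\label{eq:S}
 |GS|<\sqrt p\sum_{(j,2p)=1}\frac1{j^2}=\sqrt p\,\frac{\pi^2}8\Big(1-\frac1{p^2}\Big)=\frac{3(p+1)\fc}{\sqrt p}.
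\end{equation}

If $p\equiv1\mmod4$ and $p\ne5$, then $V(\omega)$ is real and $\sqrt p>3$. Hence $|GS|<(p+1)\fc$, and $V(\omega)<\fc$.

If $p\equiv3\mmod4$, then $GS$ is imaginary. Since $9(p+1)\le4p^2$ for $p\ge3$, \eqref{eq:S} gives $|GS|^2<4p(p+1)\fc^2$, that is, $|\chi(a)GS-\fc|<(2p+1)\fc$. Hence
\[
 H(\omega)<\frac{(2p+1)\fc-\fc}{2ph^2}\le\fc.
\]

If $p=5$ or $p=2$, put $\ell=10$ or $\ell=8$, respectively. The nonzero terms of $S$ have sign $+$ for $j\equiv\pm1$ and sign $-$ for $j\equiv\pm3\mmod\ell$. From $\sum_{r\in\mathbb Z}(r+x)^{-2}=\pi^2\csc^2\pi x$ we get
\[
 S=\frac{\pi^2}{\ell^2}\Big(\csc^2\frac\pi\ell-\csc^2\frac{3\pi}\ell\Big)=\frac{4\pi^2\sqrt p}{\ell^2},
\]
the squared cosecants being $6\pm2\sqrt5$ and $4\pm2\sqrt2$ in the two cases. So \eqref{eq:V} reads
\[
 V(\omega)=\frac{6\chi(a)-1}{5h^2}\,\fc\quad(p=5),\qquad V(\omega)=\frac{12\chi(a)-1}{8h^2}\,\fc\quad(p=2).
\]
These are less than $\fc$ unless $h=\chi(a)=1$. In that case $\omega=e(\pm1/q)$, and they have the stated values.
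\end{proof}

\section{The principal arcs}\label{sec:arcs}

Let $\omega$ be a root of unity, and let $M$ be a period of $g(n)=\chi(n)\omega^n$. For $\Re s>1$ put
\begin{equation}\label{eq:D}
 D_\omega(s)=\sum_{n,k\ge1}\frac{g(n)^k}{n^sk^{s+1}}=M^{-s}\sum_{r=1}^M\zeta\Big(s,\frac rM\Big)\sum_{k=1}^\infty\frac{g(r)^k}{k^{s+1}}.
\end{equation}
The last sum over $k$ is $\zeta(s+1)$ if $g(r)=1$. Otherwise its coefficients are periodic with mean zero, so it is a combination of Hurwitz functions whose poles cancel, and its value at $s=0$ is $-\log(1-g(r))$. Hence $D_\omega$ grows at most polynomially in vertical strips, and is holomorphic except for at most simple poles at $1$ and $0$, the residue at $0$ being real. Define $\lambda_\omega\in\mathbb R$ and $\Lambda_\omega\in\mathbb C$ by
\[
 \Gamma(s)D_\omega(s)=2\lambda_\omega s^{-2}+\Lambda_\omega s^{-1}+O(1)\qquad(s\to0).
\]

\begin{lemma}\label{lem:local}
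For a fixed root of unity $\omega$, as $\tau\to0$ with $|\arg\tau|\le\pi/4$ one has
\[
 \Psi(\omega e^{-\tau})=V(\omega)/\tau-2\lambda_\omega\log\tau+\Lambda_\omega+O(|\tau|).
\]
\end{lemma}

\begin{proof}
Mellin inversion of each term $e^{-nk\tau}$ in \eqref{eq:Psi} gives
\[
 \Psi(\omega e^{-\tau})=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)D_\omega(s)\tau^{-s}\,ds.
\]
Here $|\tau^{-s}|\le|\tau|^{-\Re s}e^{\pi|\Im s|/4}$, while $\Gamma(s)$ decays like $e^{-\pi|\Im s|/2}$ up to a power of $|s|$. We may thus move the line to $\Re s=-\frac32$. The new integral and the residue at $-1$ are $O(|\tau|)$, and the residue at $0$ is $\Lambda_\omega-2\lambda_\omega\log\tau$. The residue at $1$ is a constant times $1/\tau$, and by Lemma \ref{lem:DC} that constant is $V(\omega)$.
\end{proof}

\begin{lemma}\label{lem:const}
One has
\begin{align*}
 \lambda_1&=\tfrac14L_0,&\Lambda_1&=\tfrac12(L_0'+L_0\log2)-\tfrac14\log p,\\
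 \lambda_{-1}-\lambda_1&=\tfrac12(\chi(2)-1)L_0,&\Lambda_{-1}-\Lambda_1&=(\chi(2)-1)L_0'-L_0\log2.
\end{align*}
If $p=5$ or $p=2$, and $\omega=e(\pm1/q)$, then $\lambda_\omega=0$, and $\Lambda_\omega$ is $\pm\pi i/10$ or $\pm3\pi i/16$, respectively.
\end{lemma}

\begin{proof}
Separate even and odd $k$ in \eqref{eq:D}, noting that $\sum_n(-1)^n\chi(n)n^{-s}=(2^{1-s}\chi(2)-1)L(s,\chi)$. This gives $D_{\pm1}(s)=\zeta(s+1)A_\pm(s)$, where
\begin{align*}
 A_+(s)&=2^{-s-1}(1-p^{-s})\zeta(s)+(1-2^{-s-1})L(s,\chi),\\
 A_-(s)-A_+(s)&=(2-2^{-s})(2^{-s}\chi(2)-1)L(s,\chi).
\end{align*}
Since $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$, we have $2\lambda_{\pm1}=A_\pm(0)$ and $\Lambda_{\pm1}=A_\pm'(0)$. With $\zeta(0)=-\frac12$, the four formulae follow.

Now let $q\in\{5,8\}$, $\omega=e(1/q)$, and $M=q$. For $(r,q)=1$ write $g(r)=e(x_r)$. We may take $x_{q-r}=1-x_r$, with
\[
 (x_1,x_2)=(\tfrac15,\tfrac9{10})\quad(q=5),\qquad (x_1,x_3)=(\tfrac18,\tfrac78)\quad(q=8).
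\]
No $g(r)$ equals $1$, so $\lambda_\omega=0$ and $\Lambda_\omega=D_\omega(0)$. Pair $r$ with $q-r$ in \eqref{eq:D}, and use $\Im\log(1-e(x))=\pi(x-\frac12)$ for $0<x<1$. We obtain
\begin{equation}\label{eq:phase}
 \Lambda_\omega=-\sum_{r=1}^q\Big(\frac12-\frac rq\Big)\log(1-g(r))=2\pi i\sum_{\substack{r<q/2\\(r,q)=1}}\Big(\frac12-\frac rq\Big)\Big(\frac12-x_r\Big).
\end{equation}
The last sum is $\frac9{100}-\frac4{100}=\frac1{20}$ for $q=5$, and $\frac9{64}-\frac3{64}=\frac3{32}$ for $q=8$. Conjugation gives the values at $e(-1/q)$.
\end{proof}

\section{The principal integrals}\label{sec:int}

\begin{lemma}\label{lem:int}
Let $\omega$ be a root of unity with $V(\omega)=C>0$, and let $t=\sqrt{C/n}$. With the arc positively oriented,
\[
 \frac1{2\pi i}\int_{\fP(\omega,t)}\frac{\Phi(z)}{z^{n+1}}\,dz
 =\omega^{-n}e^{\Lambda_\omega}\Big(\frac nC\Big)^{\lambda_\omega}\frac{C^{1/4}e^{2\sqrt{Cn}}}{2\sqrt\pi\,n^{3/4}}\big[1+O(n^{-1/2})\big].
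\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_\omega$ and $N=\sqrt{Cn}=nt=C/t$. For $\tau=t(1+iu)$ we have $n\tau+C/\tau=2N-Nu^2/(1+iu)$. By Lemma \ref{lem:local}, the left side is therefore
\begin{equation}\label{eq:K}
 \frac{\omega^{-n}e^{\Lambda_\omega}t^{1-2\lambda}e^{2N}}{2\pi}\int_{-1}^1e^{-Nu^2+w}\,(1+O(N^{-1}))\,du,
\end{equation}
where
\[
 w=\frac{iNu^3}{1+iu}-2\lambda\log(1+iu)=i(Nu^3-2\lambda u)+O(u^2+Nu^4).
\]
For $|u|\le1$ we have $\Re w\le\frac12Nu^2+O(1)$ and $|w|^2+Nu^4=O(u^2+N^2u^6)$. Since $|e^w-1-w|\le|w|^2\max\{1,e^{\Re w}\}$, the integrand in \eqref{eq:K} equals
\[
 e^{-Nu^2}\big(1+i(Nu^3-2\lambda u)\big)+O\big((N^{-1}+u^2+N^2u^6)e^{-Nu^2/2}\big).
\]
The odd terms integrate to zero, so the integral is $\sqrt{\pi/N}+O(N^{-3/2})$. Finally $t^{-2\lambda}=(n/C)^\lambda$ and $t/\sqrt N=C^{1/4}n^{-3/4}$.
\end{proof}

\section{The asymptotic formulae}\label{sec:end}

\begin{proposition}\label{prop:main}
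Let $C=\fc$ for odd $p$, and $C=\frac{11}8\fc$ for $p=2$. Let $\Omega$ be $\{\pm1\}$ for $p\ne2,5$, be $\{\pm1,e(\pm\frac15)\}$ for $p=5$, and be $\{e(\pm\frac18)\}$ for $p=2$. Then
\[
 \fp(n,\chi)=\frac{C^{1/4}e^{2\sqrt{Cn}}}{2\sqrt\pi\,n^{3/4}}\sum_{\omega\in\Omega}\omega^{-n}e^{\Lambda_\omega}\Big(\frac nC\Big)^{\lambda_\omega}\big[1+O(n^{-1/2})\big].
\]
\end{proposition}

\begin{proof}
Apply Cauchy's formula on $|z|=e^{-t}$ with $t=\sqrt{C/n}$. By Lemma \ref{lem:V}, we have $V=C$ on $\Omega$ and $H<C$ elsewhere. For large $n$ the arcs $\fP(\omega,t)$ with $\omega\in\Omega$ are disjoint, and Lemma \ref{lem:int} gives their contributions. By Lemma \ref{lem:compact} with $B=C$, the rest of the circle contributes at most $e^{nt+(C-\delta)/t}=e^{(2-\delta/C)\sqrt{Cn}}$, which the error terms absorb.
\end{proof}

It remains to insert the constants from Lemma \ref{lem:const}.

\begin{proof}[Proof of Theorems \ref{thm:14} and \ref{thm:34}]
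Put $\theta=\lambda_1-\lambda_{-1}=\frac12(1-\chi(2))L_0$, which is nonnegative by \eqref{eq:L0}. The terms $\omega=\pm1$ in Proposition \ref{prop:main} add up to
\begin{equation}\label{eq:pm}
 \fa_pn^{L_0/4-3/4}E_p(n)\big[1+(-1)^n\fb_pn^{-\theta}+O(n^{-1/2})\big],
\end{equation}
where, since $\fc/(16\pi^2)=(p-1)/(384p)$,
\[
 \fa_p=\Big(\frac{p-1}{384p^2}\Big)^{1/4}\Big(\frac4\fc\Big)^{L_0/4}e^{L_0'/2},\qquad
 \fb_p=\begin{cases}2^{-L_0}&p\equiv\pm1\mmod8,\\(\fc/2)^{L_0}e^{-2L_0'}&p\equiv\pm3\mmod8.\end{cases}
\]
Now substitute \eqref{eq:L0}. For $p\equiv1\mmod4$ this gives the stated constants at once. For $p\equiv3\mmod4$ it gives them in view of
\[
 \frac4\fc\Big(\frac{2\pi}p\Big)^2=\frac{384}{p(p-1)}\qquad\text{and}\qquad\frac\fc2\Big(\frac p{2\pi}\Big)^2=\frac{p(p-1)}{192}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:5} and \ref{thm:2}]
For $p=5$ we have $L_0=0$ and $e^{2L_0'}=\frac12(3+\sqrt5)$. The terms $\omega=\pm1$ again give \eqref{eq:pm}, now with $\fa_5^4=(3+\sqrt5)/4800$ and $\fb_5=\frac12(3-\sqrt5)$. The terms $\omega=e(\pm\frac15)$ add $2e^{-\Lambda_1}\cos(\frac{2\pi}5n-\frac\pi{10})+O(n^{-1/2})$ inside the bracket, and
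\[
 (2e^{-\Lambda_1})^4=\frac{160}{3+\sqrt5}=(10-2\sqrt5)^2=\fd_5^4.
\]
For $p=2$ the sum over $\Omega$ is $2\cos(\frac{2\pi}8n-\frac{3\pi}{16})+O(n^{-1/2})$. As $C=11\pi^2/384$, we have $C^{1/4}/\sqrt\pi=\fa_2$ and $2\sqrt{C}=\frac12\kappa\sqrt{11/16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log} and Corollary \ref{cor}]
If $p\ne5$ is odd and $p\not\equiv1\mmod8$, then $L_1>0$ implies that $0<\fb_p<1$ or $\theta>0$. The bracket in \eqref{eq:pm} therefore lies between two positive constants for large $n$. If $p\equiv1\mmod8$, the bracket is $1+(-1)^n+O(n^{-1/2})$. Lastly, the cosine in Theorem \ref{thm:2} is periodic in $n$ and never zero.
\end{proof}

\appendix
\section{The secondary term for \tops{$\fp(n,\chi_2)$}{p(n,chi2)}}

The exponentially small summand in \cite[Thm.\ 1.9]{Dan} becomes visible once the leading term is replaced by a Bessel function. This refinement goes beyond what is proved in \cite{Dan}, and it uses one classical transformation.

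\begin{proposition}
Let $C=11\pi^2/384$, $\tilde n=n+\frac1{24}$, and $\fb_2=\big((1+\sqrt2)/(2\sqrt{11})\big)^{1/2}$. Then
\begin{align*}
 \fp(n,\chi_2)&=2\cos(\tfrac{2\pi}8n-\tfrac{3\pi}{16})\sqrt{C/\tilde n}\;I_1\big(2\sqrt{C\tilde n}\big)\\
 &\qquad+\fa_2\fb_2n^{-3/4}E_2(n)\Big[1+\frac{(-1)^n}{1+\sqrt2}+O(n^{-1/2})\Big].
\end{align*}
\end{proposition}

\begin{proof}
Take $t=\sqrt{\fc/n}$ and $N=\sqrt{\fc n}$, so that $E_2(n)=e^{2N}$. Since $C=\frac{11}8\fc<2\fc$, Lemma \ref{lem:compact} applies with $B=\fc$ and $\Omega=\{\pm1,e(\pm\frac18)\}$. The complement of the four arcs thus contributes $O(e^{(2-\delta/\fc)N})$. We have $\lambda_{\pm1}=0$ and $e^{\Lambda_{\pm1}}=2^{-1/4}(1+\sqrt2)^{\pm1/2}$, so by Lemma \ref{lem:int} the arcs about $\pm1$ give the second line.

For $0<x,y<1$ and $\Re w>0$ let
\[
 T(y,x,w)=\prod_{r\ge0}\big(1-e(x)e^{-2\pi(r+y)w}\big)^{-1}\big(1-e(-x)e^{-2\pi(r+1-y)w}\big)^{-1}.
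\]
With $B_2(x)=x^2-x+\frac16$, Iseki's formula (\cite{Ise}; see \cite[sec.\ 3.5]{Apo2}) states that
\[
 T(y,x,w)=T(1-x,y,1/w)\exp\Big(\frac\pi wB_2(x)-\pi wB_2(y)+2\pi i(x-\tfrac12)(y-\tfrac12)\Big).
\]
Now $\Phi(e(\frac18)e^{-\tau})=T(\frac18,\frac18,\frac{4\tau}\pi)\,T(\frac38,\frac78,\frac{4\tau}\pi)$. Hence, for $\tau=t(1+iu)$ with $|u|\le1$,
\[
 \Phi(e(\tfrac18)e^{-\tau})=e^{C/\tau+\tau/24+3\pi i/16}\big[1+O(e^{-(\pi^2/16)\Re(1/\tau)})\big]=e^{C/\tau+\tau/24+3\pi i/16}+O(1),
\]
because $C<\pi^2/16$. The arc about $e(\frac18)$ therefore contributes
\[
 e(-\tfrac n8)e^{3\pi i/16}\cdot\frac1{2\pi i}\int_{t-it}^{t+it}e^{C/\tau+\tilde n\tau}\,d\tau+O(e^N).
\]
On the rays $\tau=x\pm it$ with $x\le t$ one has $\Re(1/\tau)\le1/(2t)$, so adjoining them to the path changes the integral by $O(e^{27N/16})$. The resulting Hankel integral, including the factor $1/(2\pi i)$, equals $\sqrt{C/\tilde n}\,I_1(2\sqrt{C\tilde n})$. Adding the conjugate arc gives the first line.
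\end{proof}

Since $I_1(x)=e^x(2\pi x)^{-1/2}(1-\frac3{8x}+O(x^{-2}))$, the ratio of $\fp(n,\chi_2)$ to the main term of Theorem \ref{thm:2} is $1+(\frac C{24}-\frac3{16})(Cn)^{-1/2}+O(n^{-1})$. The error term in that theorem is thus of the exact order.

\end{document}
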